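# A short proof of the capacity scaling law for the non-coherent wideband SIMO channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Cuba showed that the non-coherent Rayleigh block-fading channel with $N$ receive antennas, $B$ subchannels and coherence length $L$ has capacity scaling as $\min(B,\sqrt{NL},N)$. We give a short proof from textbook facts. The converse rounds the input to a grid. The achievability bound computes the variance of one correlator. The bounds are non-asymptotic, and they also determine the logarithmic factors that the original statement suppresses.

## 1. Introduction

### The model

We use the model of [1]. On one subchannel, during one coherence block, the transmitter sends $x\in\mathbb C^L$ and antenna $n$ receives

$$y_n=g_nx+z_n\in\mathbb C^L,\qquad n=1,\dots,N.$$

The gains $g_n\sim\mathcal{CN}(0,1)$ and noises $z_n\sim\mathcal{CN}(0,I_L)$ are independent of each other and of $x$. Neither terminal knows them. Given $x$, the output $Y=(y_1,\dots,y_N)$ therefore has law

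$$W_x=\mathcal{CN}(0,\,I_L+xx^*)^{\otimes N}.$$

There are $B$ independent subchannels, which share an average power $P>0$. The capacity, in nats per symbol period, is

$$C=\frac1L\sup\Big\{I\big(x[1],\dots,x[B];\,Y[1],\dots,Y[B]\big)\;:\;\sum_{b=1}^B\mathbb E\|x[b]\|^2\le PL\Big\}.$$

This differs from the capacity in [1] only by a fixed change of units.

### Previous results

The main theorem of [1] states that, for fixed $P$ and $\epsilon,\tau\ge0$, if $B=\Theta(N^\epsilon)$ and $L=\Theta(N^\tau)$, then

$$C=\Theta\big(N^{\min(\epsilon,\,(1+\tau)/2,\,1)}\big).\tag{1}$$

In [1], $\epsilon$ and $\tau$ are defined as the limits of $\log B/\log N$ and $\log L/\log N$, and logarithmic factors are dropped. Thus (1) is a statement about exponents. The case of fixed $L$ is due to Gómez-Cuba, Chowdhury, Manolakos, Erkip and Goldsmith [2]. Ray, Médard and Zheng [3] had earlier studied the effect of coherence length for a fixed number of antennas.

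The only proof of (1) for growing $L$ that I know of is the one in [1].

- Its converse uses the Marzetta–Hochwald structure theorem [4] to split the input into an energy and an isotropic direction. The energy term is bounded by a lemma imported from [2]. The direction term requires an estimate of the output density, followed by the maximization of a convex–concave functional over all energy distributions. If logarithms are kept, the resulting wideband bound for $\tau<1$ is $O(\sqrt{NL\log N})$.
- Its achievability proof uses the training bound of Hassibi and Hochwald [5], approximates $\|g\|^2$ by $N$, and optimizes the pilot power. The case $L=1$ needs a separate scheme.

### Results

**Theorem 1.** Let $N,B,L$ be positive integers and let $P>0$. Put

$$K=\min(N,\sqrt{NL}),\qquad c=\frac1{18\pi e\,(1+1/P)^2}.$$

Then

$$C\le B\log(1+NP/B),\tag{2}$$

$$C\le(12P+1)\sqrt{N\big(2L+\log(1+B/\sqrt N)\big)},\tag{3}$$

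$$C\ge\frac M2\log\frac{cK}{M}\qquad\text{for every integer }1\le M\le\min(B,K).\tag{4}$$

**Theorem 2.** Fix $P>0$ and $\epsilon,\tau\ge0$. Put $\kappa=\min\big((1+\tau)/2,\,1\big)$ and let $N\to\infty$.

(i) If $\log B/\log N\to\epsilon$ and $\log L/\log N\to\tau$, then $\log C/\log N\to\min(\epsilon,\kappa)$.

(ii) If $B=\Theta(N^\epsilon)$ and $L=\Theta(N^\tau)$, where $\Theta$ from now on means "within constant factors", then

$$C=\begin{cases}\Theta(N^\epsilon\log N)&\text{if }\epsilon<\kappa,\\[2pt] \Theta(\sqrt{N\log N})&\text{if }\tau=0\text{ and }\epsilon>1/2,\\[2pt] \Theta(N^\kappa)&\text{otherwise.}\end{cases}$$

Part (i) is the theorem of [1], for all $\epsilon$ and $\tau$ and with no peak constraint. Part (ii) settles the constant-factor reading of (1): it holds in the third case, and fails by exactly the displayed logarithms in the other two.

**What is new.** The main contribution is the proof in Sections 2–4. It uses no structure theorem, no output density, no optimization over input distributions, and no result of [1] or [2]. Bound (2) is the classical coherent bound. To my knowledge, bounds (3) and (4) and the classification in (ii) are new. Section 5 supplies the lower bound for the second case of (ii) and is not needed for the theorem of [1].

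**Sources of the ideas.** Bounding mutual information by the entropy of a quantized parameter plus an approximation error is a classical method in statistics; see Barron and Cover [6], Haussler and Opper [7], and Yang and Barron [8]. Related methods have been applied to large arrays through Bayesian asymptotics [9], and to fading channels at high SNR through packing and covering [10]. The step specific to this paper is a quantizer for which both costs are essentially linear in the input energy. Our signalling scheme merges pilots [5] with energy modulation [2]. Section 5 uses the standard on–off signalling of capacity per unit cost [11].

### Tools

We use elementary Gaussian formulas and the following standard facts [12].

- **(F1)** For independent parallel channels, the total mutual information is at most the sum over the channels. Equality holds for independent inputs.
- **(F2)** For every law $Q$, we have $I(x;Y)\le\mathbb E\,D(W_x\|Q)$. Equality holds when $Q$ is the law of $Y$.
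- **(F3)** If $k$ takes values in a countable set $\Lambda$ and $\phi\ge0$, then $H(k)\le\mathbb E\,\phi(k)+\log\sum_{j\in\Lambda}e^{-\phi(j)}$. This is Gibbs' inequality.
- **(F4)** If $v\in\mathbb R^L$ and $\mathbb E\|v\|^2\le V$, then its differential entropy satisfies $h(v)\le\frac L2\log(2\pi eV/L)$.

## 2. The upper bounds

**Proof of (2).** Consider one subchannel with $\mathbb E\|x\|^2=\rho$, and reveal $g=(g_1,\dots,g_N)$ to the receiver. Matched filtering reduces the channel to $L$ uses of a scalar Gaussian channel with gain $\|g\|$. Hence

$$I(x;Y)\le I(x;Y\mid g)\le L\,\mathbb E\log\Big(1+\frac{\|g\|^2\rho}{L}\Big)\le L\log\Big(1+\frac{N\rho}{L}\Big).$$

Sum over the subchannels using (F1), and apply concavity of the logarithm. ∎

Bound (3) rests on one lemma.

**Lemma 3.** For every $t\ge0$ and every input with $\mathbb E\|x\|^2=\rho<\infty$,

$$I(x;Y)\le12\rho\sqrt{N(2L+t)}+e^{-t}.$$

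**Proof.** Put $T=2L+t$, let $\delta>0$, and identify $\mathbb C^L$ with $\mathbb R^{2L}$. Round each real coordinate of $x/\delta$ toward zero. If the resulting integer vector has squared norm less than $T$, replace it by $0$. Call the result $k$, and put $q=\delta k$. Then

$$\|q\|\le\|x\|,\qquad\|x-q\|\le\delta\big(\sqrt{2L}+\sqrt T\big)\le2\delta\sqrt T.\tag{5}$$

Since $k$ is a function of $x$, the chain rule and (F2), applied conditionally on $k$, give

$$I(x;Y)=I(k;Y)+I(x;Y\mid k)\le H(k)+\mathbb E\,D(W_x\|W_q).\tag{6}$$

*The entropy.* The vector $k$ lies in $\Lambda=\{0\}\cup\{j\in\mathbb Z^{2L}:\|j\|^2\ge T\}$. Since $\sum_{m\in\mathbb Z}e^{-m^2}\le1+\frac2{e-1}<e$, we have

$$\sum_{j\in\Lambda}e^{-2\|j\|^2}\le1+e^{-T}\sum_{j\in\mathbb Z^{2L}}e^{-\|j\|^2}\le1+e^{-T+2L}=1+e^{-t}.$$

So (F3) with $\phi(j)=2\|j\|^2$ gives $H(k)\le2\rho/\delta^2+e^{-t}$.

*The divergence.* Let $S,R\succeq I_L$ be covariance matrices. Adding the reverse divergence, which is nonnegative, cancels the log-determinants:

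$$\begin{aligned}D\big(\mathcal{CN}(0,S)\,\|\,\mathcal{CN}(0,R)\big)&\le\operatorname{tr}\big(R^{-1}S+S^{-1}R-2I_L\big)\\&=\big\|R^{-1/2}(S-R)S^{-1/2}\big\|_F^2\le\|S-R\|_F^2.\end{aligned}$$

Take $S=I_L+xx^*$ and $R=I_L+qq^*$. By (5), the matrix $S-R=x(x-q)^*+(x-q)q^*$ has Frobenius norm at most $4\delta\sqrt T\,\|x\|$. Divergence adds over the $N$ antennas, so $\mathbb E\,D(W_x\|W_q)\le16NT\delta^2\rho$.

Substituting both bounds in (6) gives

$$I(x;Y)\le\Big(\frac2{\delta^2}+16NT\delta^2\Big)\rho+e^{-t}.$$

Choose $\delta^{-2}=2\sqrt{NT}$. ∎

**Proof of (3).** Summing Lemma 3 over the subchannels using (F1) gives

$$LC\le12PL\sqrt{N(2L+t)}+Be^{-t}.$$

Take $t=\log(1+B/\sqrt N)$, so that $Be^{-t}\le\sqrt N$, and divide by $L$. ∎

## 3. The lower bound

The receiver can estimate the first column of $xx^*$ by a sample correlation, so we place the data in that column.

**Proof of (4).** Use $M$ subchannels independently, each with energy budget $\rho=PL/M$. Put $\Delta=\rho/(3\sqrt L)$. On each of these subchannels, draw $w\in\mathbb R^L$ uniformly from the cube

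$$[\rho/3,\ \rho/3+\Delta]\times[0,\Delta]^{L-1},$$

and send the real vector $x=w/\sqrt{w_1}$. Then $x_1x_\ell=w_\ell$ for every $\ell$. The budget is met, because

$$\|x\|^2\le w_1+\frac{L\Delta^2}{w_1}\le\frac{2\rho}3+\frac\rho3=\rho.$$

The receiver computes

$$\hat w_\ell=\operatorname{Re}\Big(\frac1N\sum_{n=1}^N\overline{y_{n,1}}\,y_{n,\ell}\Big)-\mathbf 1_{\{\ell=1\}}.$$

Given $x$, this is an unbiased estimate of $w_\ell$. For jointly circular Gaussian variables $u$ and $v$, including $u=v$, the fourth-moment formula gives $\operatorname{Var}(\bar uv)=\mathbb E|u|^2\,\mathbb E|v|^2$. Taking the real part cannot increase the variance, so

$$\mathbb E\|w-\hat w\|^2\le\frac1N\,\mathbb E\sum_{\ell=1}^L(1+x_1^2)(1+x_\ell^2)\le\frac{(1+\rho)(L+\rho)}N=:V.$$

Since $h(w)=L\log\Delta$, data processing and (F4) give

$$I(x;Y)\ge I(w;\hat w)\ge h(w)-h(w-\hat w)\ge\frac L2\log\frac{L\Delta^2}{2\pi eV}.\tag{7}$$

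Finally, using $1\le M\le K$,

$$\frac{2\pi eV}{L\Delta^2}=\frac{18\pi e}N\Big(1+\frac M{PL}\Big)\Big(1+\frac MP\Big)\le\frac1c\max\Big(\frac MN,\frac{M^2}{NL}\Big)\le\frac M{cK}.$$

Add (7) over the $M$ subchannels and divide by $L$. ∎

**Remark (ordinary pilots suffice).** For $L\ge2$, fix $w_1=\rho/3$. Then $x_1$ is a known pilot, and the receiver performs maximum-ratio combining with the received pilot as its channel estimate. For $\ell\ge2$ we have $x_\ell^2\le\rho/L$, so $\hat w_\ell$ has mean squared error at most $V/L$. Thus (7) holds with prefactor $(L-1)/2$, which loses at most a factor of two. This recovers the assertion in [1] that pilot-assisted signalling attains the capacity exponent.

## 4. Proof of Theorem 2

**Part (i).** Since $K\ge\sqrt N\to\infty$, for large $N$ we may take $M=\min(B,\lfloor cK/e\rfloor)$ in (4). This gives

$$C\ge M/2=\Omega\big(\min(B,K)\big).\tag{8}$$

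Since $\log B=O(\log N)$, bounds (2) and (3) give

$$C=O(B\log N),\qquad C\le NP,\qquad C=O\big(\sqrt{N(L+\log N)}\big).\tag{9}$$

So $C$ is within a factor $O(\log N)$ of

$$\min(B,\sqrt{NL},N)=N^{\min(\epsilon,\kappa)+o(1)}.$$

This proves (i), and with it the main theorem of [1].

**Part (ii).** Now $K=\Theta(N^\kappa)$. There are three cases.

- Suppose $\epsilon<\kappa$. Taking $M=B$ in (4) gives $C=\Omega(B\log N)$, which matches (9).
- Suppose $\epsilon\ge\kappa$, and either $\tau>0$ or $\epsilon=1/2$. Then $\log(1+B/\sqrt N)=O(L)$. So (3) and $C\le NP$ give $C=O(K)$, which matches (8).
- Suppose $\tau=0$ and $\epsilon>1/2$. Then (9) gives $C=O(\sqrt{N\log N})$, and Proposition 4 below gives the matching lower bound. ∎

## 5. The logarithm at bounded coherence length

**Proposition 4.** If $L=O(1)$ and $B=\Theta(N^\epsilon)$ with $\epsilon>1/2$, then $C=\Omega(\sqrt{N\log N})$.

**Proof.** Put $a=\sqrt{(\log N)/N}\le1$ and $p=PL/(Ba)=O(N^{1/2-\epsilon})$, and take $N$ large enough that $p<1$. Independently on each subchannel, send $s=(\sqrt a,0,\dots,0)$ with probability $p$, and send $0$ otherwise. This meets the power constraint.

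Let $A$ be the event $\sum_n|y_{n,1}|^2\ge(1+a)N$. The summands are i.i.d. exponential, with mean $1+a$ under $W_s$ and mean $1$ under $W_0$. The central limit theorem gives $W_s(A)\to1/2$. The Chernoff bound gives

$$W_0(A)\le e^{-N(a-\log(1+a))}\le e^{-Na^2/4}=N^{-1/4}.$$

Hence the output law $Q$ satisfies $Q(A)\le p+N^{-1/4}$, and so $\log(1/Q(A))=\Omega(\log N)$. By the equality case of (F2), and data processing through the indicator of $A$,

$$I(x;Y)\ge p\,D(W_s\|Q)\ge p\Big(W_s(A)\log\frac1{Q(A)}-\log2\Big)=\Omega(p\log N).$$

Multiplying by $B/L$ gives $C=\Omega\big((\log N)/a\big)=\Omega(\sqrt{N\log N})$. ∎

**Remark.** The lemma that [1] imports, [2, Lemma 3], concerns $L=1$ and average energy $\Theta(N^{-1/2-\alpha})$ with $\alpha>0$. It asserts that the subchannel mutual information is $O(N^{-2\alpha})$. The input above achieves $\Omega(N^{-\alpha}\sqrt{\log N})$, so that bound cannot hold as stated under an average-power constraint alone. Theorem 2 shows that the capacity exponents of [1] and [2] are nevertheless correct.
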